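\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\mathbf S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title{A short proof of the small-time approximate controllability\\ of the logarithmic Schr\"odinger equation}
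\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beauchard, Carles and Pozzoli showed that logarithmic Schr\"odinger equations with bilinear controls, on $\T^d$ or $\R^d$, are globally $L^2$-approximately controllable in arbitrarily small time. We give an elementary proof of this theorem. To change the modulus of the state, we cut it into boxes and give each box its own quadratic phase. The uncontrolled equation then carries all the boxes to their destinations at once.

The boxes may pass through each other, so no diffeomorphism or optimal transport map has to be constructed. The controllability argument uses a single estimate, which compares a weak solution with a test function.
\end{abstract}

\section{Introduction}

\subsection{Models}

Fix $d\in\N^*$ and $\lambda\in\R$, and set $F(z):=z\log|z|^2$ for $z\in\C^*$ and $F(0):=0$. This article deals with the control system
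\begin{equation}\label{eq:schro}
i\partial_t\psi+\frac12\Delta\psi=\big(V(x)+u(t)\cdot W(x)\big)\psi+\lambda F(\psi),\qquad (t,x)\in(0,T)\times M.
\end{equation}
The control $u$ belongs to the set $PWC([0,T],\R^m)$ of piecewise constant functions, and the state belongs to the unit sphere $\Sph$ of $L^2(M,\C)$. The space $M$ and the real potentials $V$ and $W=(W_1,\dots,W_m)$ are those of \cite{BCP}, namely one of the following.

\paragraph{The system on $M=\T^d=\R^d/(2\pi\Z)^d$.}
Let $b_1,\dots,b_{d-1}$ be the first $d-1$ vectors of the canonical basis of $\R^d$, and let $b_d:=(1,\dots,1)$. Here $m=2d$ and
\begin{equation}\label{sys:torus}
V\in L^\infty(\T^d,\R),\qquad W_{2j-1}(x)=\sin(b_j\cdot x),\quad W_{2j}(x)=\cos(b_j\cdot x)\quad(1\le j\le d).
\end{equation}

\paragraph{The system on $M=\R^d$.}
Here $m=d+1$ and
\begin{equation}\label{sys:Rd}
\begin{gathered}
V\in C^\infty(\R^d,\R),\qquad \partial^\beta V\in L^\infty(\R^d)\ \text{ for } |\beta|\ge2,\\
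W_j(x)=x_j\quad(1\le j\le d),\qquad W_{d+1}(x)=e^{-|x|^2/2}.
\end{gathered}
\end{equation}

By a \textbf{solution} we mean any $\psi\in C^0([0,T],\Sph)$ that satisfies \eqref{eq:schro} in the sense of distributions. This makes sense because $|F(z)|\le C(1+|z|^2)$. The solutions considered in \cite{BCP} are of this type. A solution exists for every control and every initial state in $\Sph$ (see Appendix~\ref{app}). Our statements concern all solutions, so uniqueness will play no role.

\subsection{Bibliographical comments}

\subsubsection{Small-time approximate controllability}

Bounded bilinear controls cannot make a linear Schr\"odinger equation exactly controllable in $L^2$ \cite{BMS}. Approximate controllability was first obtained in large time, for instance in \cite{CMSB}, and the first examples in small time are due to Beauchard and Pozzoli \cite{BP1,BP2}.

\begin{definition}\label{def:STAC}
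System \eqref{eq:schro} is \textbf{small-time $L^2$-approximately controllable} when the following holds. Given $\psi_0,\psi_1\in\Sph$ and $\eps>0$, one can find $T\in[0,\eps]$, $\theta\in[0,2\pi)$ and $u\in PWC([0,T],\R^m)$ for which every solution with $\psi(0)=\psi_0$ satisfies $\|\psi(T)-e^{i\theta}\psi_1\|_{L^2}<\eps$.
\end{definition}

The starting point of \cite{BP2,BCP} is the small-time controllability (STC) of phases, that is, the possibility of approaching $e^{i\varphi}\psi_0$ from $\psi_0$ for an arbitrary real function $\varphi$. It was discovered by Duca and Nersesyan \cite{DN} on $\T^d$, by adapting the saturation method of Agrachev and Sarychev \cite{AS}, and extended to $\R^d$ by Duca and Pozzoli \cite{DP}.

\subsubsection{Control of the modulus}

Two methods are known to pass from phases to arbitrary targets. The first goes through the group of diffeomorphisms of $M$. In \cite{BP2}, flows of gradient vector fields are obtained from a Trotter--Kato formula, and flows of general vector fields from Lie brackets and a density theorem. Thurston's simplicity theorem then gives all compactly supported diffeomorphisms isotopic to the identity, and Moser's theorem provides one that matches two given densities. The proof in \cite{BCP} relies on this chain. It adds a study of the eikonal equation and a nonlinear Trotter--Kato formula. The same strategy is adapted to Sobolev spaces and polynomial nonlinearities in \cite{BDR}.

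The second method, due to Nersesyan \cite{N}, is the closest to ours. A single phase of size $1/\tau$, followed by an uncontrolled evolution of duration $\tau$, moves the density along an optimal transport map. The phase is supplied by the periodic version of Brenier's theorem and the regularity theory of optimal transport. This yields approximate controllability in $H^s(\T^d)$ between nowhere vanishing states, for polynomial nonlinearities and smooth $V$, a setting that we do not address. Optimal transport is used in a similar way for laser beam shaping \cite{Swan}.

\subsection{Main results}

We give a new proof of the two controllability theorems of \cite{BCP} (Theorems~1.4 and~1.5 there). The global phase turns out to be unnecessary.

\begin{theorem}\label{thm:torus}
For all $d\in\N^*$ and $\lambda\in\R$, system \eqref{eq:schro}--\eqref{sys:torus} on $\T^d$ is small-time $L^2$-approximately controllable, and one may take $\theta=0$.
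\end{theorem}

\begin{theorem}\label{thm:Rd}
For all $d\in\N^*$ and $\lambda\in\R$, system \eqref{eq:schro}, \eqref{sys:Rd} on $\R^d$ is small-time $L^2$-approximately controllable, and one may take $\theta=0$.
\end{theorem}

The assumptions on $V$ serve only to guarantee that solutions exist. The controllability argument uses nothing more than $V\in L^2_{\rm loc}(M,\R)$.

\subsection{Proof strategy}

From now on, $\|\cdot\|$ is the norm of $L^2(M)$. We work with a notion of reachability that includes stability with respect to the initial state.

\begin{definition}\label{def:reach}
For $f,g\in\Sph$, we write $f\reach g$ if, for every $\eps>0$, there are $T\in[0,\eps]$ and $u\in PWC([0,T],\R^m)$ such that every solution associated with $u$, whatever its initial state, satisfies
\[
\|\psi(T)-g\|\le\|\psi(0)-f\|+\eps .
\]
\end{definition}

\begin{lemma}\label{lem:relation}
The relation $\reach$ is reflexive, transitive, and closed in $\Sph\times\Sph$.
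\end{lemma}

\begin{proof}
For reflexivity, take $T=0$. For transitivity, concatenate two controls: the durations add up, and so do the errors. Finally, replacing $(f,g)$ by $(f',g')$ increases the error by at most $\|f-f'\|+\|g-g'\|$, which gives closedness.
\end{proof}

Let $Q:=(0,1)^d$. Both theorems follow from the chain
\begin{equation}\label{eq:chain}
\psi_0\reach|\psi_0|\reach\one_Q\reach|\psi_1|\reach\psi_1 ,\qquad \psi_0,\psi_1\in\Sph .
\end{equation}
The two outer arrows are the STC of phases. For the two inner ones, we approximate the modulus by a step function on disjoint boxes and slice $Q$ into slabs carrying the same masses. An explicit quadratic phase sends each box onto its slab, or back, in time $\tau$. The sum of these wave packets is an approximate solution, even though the packets may cross. Indeed, $i\partial_t+\frac12\Delta$ is linear, and the terms $V\psi$ and $\lambda F(\psi)$, evaluated on this sum, stay bounded and act only for the time $\tau$.

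The new point is this superposition of independent packets. It replaces the diffeomorphisms of \cite{BP2,BCP} and the optimal transport map of \cite{N}. The other ingredients are known ideas, which we prove in the form we need.
\begin{itemize}
\item The stability estimate combines an inequality of Cazenave and Haraux \cite{CH}, already applied to approximate solutions in \cite{BCP}, with the classical weak--strong uniqueness computation.
\item The control of phases is a condensed version of the arguments of \cite{DN,DP,BP2,BCP}.
\item Each packet is a standard WKB ansatz (see \cite{Carles}). The use of a large phase to move mass comes from \cite{BP2,BCP}, and its use in a single step appears in \cite{N}.
\item Cutting a density into cells is a familiar device in the control of transport equations \cite{DMR,KPS}. There, all cells follow one flow and must avoid each other, a constraint that disappears for waves.
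\end{itemize}

\subsection{Structure of the article}

Section~\ref{sec:stability} contains the stability estimate and the resulting criterion for $f\reach g$. We apply this criterion to phases in Section~\ref{sec:phases} and to boxes in Section~\ref{sec:modulus}, where \eqref{eq:chain} is proved. Appendix~\ref{app} deals with the existence of solutions.

\section{Approximate solutions}\label{sec:stability}

\subsection{The inequality of Cazenave and Haraux}

\begin{lemma}[\cite{CH}]\label{lem:CH}
All $z,z'\in\C$ satisfy $\big|\IM\big(F(z)\overline{z'}+F(z')\overline z\big)\big|\le2|z-z'|^2$.
\end{lemma}

\begin{proof}
The left-hand side is symmetric and vanishes if $zz'=0$, so let $0<|z'|\le|z|$. It then equals $2|\IM(z\overline{z'})|\log(|z|/|z'|)$. Now $|\IM(z\overline{z'})|=|\IM((z-z')\overline{z'})|\le|z-z'|\,|z'|$ and $\log(|z|/|z'|)\le|z-z'|/|z'|$.
\end{proof}

\subsection{Comparison with a test function}

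\begin{proposition}\label{prop:stability}
Let $\psi$ be a solution on $[0,T]$ with a constant control $u\in\R^m$, and set $H:=-\frac12\Delta+V+u\cdot W$. Let $w\in C_c^\infty([0,T]\times M,\C)$ and $R:=i\partial_tw-Hw-\lambda F(w)$. Then
\[
\|\psi(T)-w(T)\|\le e^{2|\lambda|T}\Big(\|\psi(0)-w(0)\|+\int_0^T\|R(t)\|\,dt\Big).
\]
\end{proposition}

\begin{proof}
Since $\|\psi(t)\|=1$, we have
\[
y(t):=\|\psi(t)-w(t)\|^2=1-2\RE\int_M\psi\overline w+\|w\|^2 .
\]
Test \eqref{eq:schro} against $\eta(t)\overline w(t,x)$ with $\eta\in C_c^\infty(0,T)$. The terms containing $H$ cancel. We find that $t\mapsto\int_M\psi\overline w$ is Lipschitz continuous and that, for almost every $t$,
\[
\frac{d}{dt}\RE\int_M\psi\overline w=\IM\int_M\big(\lambda F(\psi)\overline w+\lambda F(w)\overline\psi+R\overline\psi\big).
\]
Moreover $\frac{d}{dt}\|w\|^2=2\IM\int_MR\overline w$. Hence, by Lemma~\ref{lem:CH},
\[
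y'=-2\lambda\IM\int_M\big(F(\psi)\overline w+F(w)\overline\psi\big)-2\IM\int_MR\,(\overline\psi-\overline w)\le4|\lambda|\,y+2\|R\|\sqrt y .
\]
Apply Gr\"onwall's lemma to $\sqrt{y+\delta}$ and let $\delta\to0^+$.
\end{proof}

\subsection{A reachability criterion}

Neither $V$ nor $\lambda$ appears in the hypotheses of the next statement.

\begin{proposition}\label{prop:criterion}
Let $f,g\in\Sph$. Suppose that, for each $\tau\in(0,1)$, there are $u_\tau\in\R^m$ and $w_\tau\in C_c^\infty([0,\tau]\times M,\C)$ such that
\begin{enumerate}
\item[(i)] $w_\tau(0),w_\tau(\tau)\in\Sph$, $\ f\reach w_\tau(0)$ and $w_\tau(\tau)\reach g$,
\item[(ii)] $|w_\tau(t,x)|\le C\one_K(x)$, where the constant $C$ and the compact set $K\subset M$ do not depend on $\tau$,
\item[(iii)] $\int_0^\tau\|(i\partial_t+\frac12\Delta-u_\tau\cdot W)w_\tau\|\,dt\to0$ as $\tau\to0$.
\end{enumerate}
Then $f\reach g$.
\end{proposition}

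\begin{proof}
By (ii), $\|Vw_\tau+\lambda F(w_\tau)\|$ is bounded uniformly in $t$ and $\tau$. Together with (iii), this shows that the remainder $R_\tau$ of Proposition~\ref{prop:stability} satisfies $\int_0^\tau\|R_\tau\|\,dt\to0$. Let $\eps>0$. Since two points of $\Sph$ are at distance at most $2$, we can fix $\tau\le\eps$ so small that every solution on $[0,\tau]$ with control $u_\tau$ satisfies
\[
\|\psi(\tau)-w_\tau(\tau)\|\le\|\psi(0)-w_\tau(0)\|+\eps .
\]
For this $\tau$, insert $u_\tau$ between the two controls provided by (i) and Definition~\ref{def:reach}. The resulting control has duration at most $3\eps$ and error at most $3\eps$.
\end{proof}

Condition (iii) will be checked with the identity
\begin{equation}\label{eq:WKB}
\Big(i\partial_t+\frac12\Delta\Big)(ae^{i\phi})=e^{i\phi}\Big[-\Big(\partial_t\phi+\frac12|\nabla\phi|^2\Big)a+i\Big(\partial_ta+\nabla\phi\cdot\nabla a+\frac a2\Delta\phi\Big)+\frac12\Delta a\Big],
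\end{equation}
valid for smooth functions $a$ and $\phi$, with $\phi$ real.

\section{STC of phases}\label{sec:phases}

In this section we establish the following property of both systems.

\begin{theorem}\label{thm:phase}
If $f,g\in\Sph$ and $|f|=|g|$ almost everywhere, then $f\reach g$.
\end{theorem}

\subsection{A key ingredient}

Let $\cP$ be the set of measurable functions $\varphi:M\to\R$ such that $f\reach e^{i\varphi}f$ for all $f\in\Sph$. By Lemma~\ref{lem:relation} and dominated convergence, $\cP$ contains $0$ and is stable under sums and almost everywhere limits. In particular,
\[
\cH:=\{\varphi\in C^\infty(M,\R)\,;\ c\varphi\in\cP\text{ for all }c\in\R\}
\]
is a vector space.

\begin{proposition}\label{prop:key}
If $\alpha\in\R^m$ and $\varphi\in\cH$, then $\gamma:=\alpha\cdot W-\frac12|\nabla\varphi|^2$ belongs to $\cP$.
\end{proposition}

\begin{proof}
Since $\reach$ is closed, it is enough to prove $f\reach e^{i\gamma}f$ for $f\in\Sph\cap C_c^\infty(M)$. We use Proposition~\ref{prop:criterion} with
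\[
u_\tau:=-\frac\alpha\tau,\qquad w_\tau:=a_\tau\,e^{i\varphi/\sqrt\tau},\qquad a_\tau(t,x):=e^{it\gamma(x)/\tau}f(x).
\]
Condition (i) holds because $\pm\varphi/\sqrt\tau\in\cP$, and (ii) holds because $|w_\tau|=|f|$. By \eqref{eq:WKB} and the definition of $\gamma$, the terms of order $1/\tau$ cancel:
\[
\Big(i\partial_t+\frac12\Delta-u_\tau\cdot W\Big)w_\tau=e^{i\varphi/\sqrt\tau}\Big[\frac{i}{\sqrt\tau}\Big(\nabla\varphi\cdot\nabla a_\tau+\frac{a_\tau}2\Delta\varphi\Big)+\frac12\Delta a_\tau\Big].
\]
For $0\le t\le\tau$, the function $a_\tau(t)$ is supported in $\operatorname{supp}f$, and its spatial derivatives are bounded uniformly in $t$ and $\tau$. So the integral in (iii) is $O(\sqrt\tau)$.
\end{proof}

Taking $\varphi=0$, and then $\alpha=0$, we obtain
\begin{equation}\label{eq:rules}
W_1,\dots,W_m\in\cH,\qquad\qquad -c|\nabla\varphi|^2\in\cP\quad\text{for all }\varphi\in\cH,\ c\ge0 .
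\end{equation}
We have $|\nabla W_1|^2+|\nabla W_2|^2=1$ on $\T^d$, and $|\nabla W_1|^2=1$ on $\R^d$. Thus $\cP$ contains the negative constants. Since phases only matter modulo $2\pi$, it contains all constants.

\subsection{On $\T^d$}

\begin{proposition}\label{prop:torus}
In the setting \eqref{sys:torus}, $\cH$ contains the real trigonometric polynomials.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of $k\in\Z^d$ such that $\cos(k\cdot x+\theta)\in\cH$ for all $\theta\in\R$. Then $\Lambda=-\Lambda$, and $b_1,\dots,b_d\in\Lambda$ by \eqref{eq:rules}.

\medskip
\noindent\emph{Step 1: If $k,l\in\Lambda$ and $k\cdot l\ne0$, then $k+l\in\Lambda$.} Set $\xi:=k\cdot x+\theta$ and $\zeta:=l\cdot x$. The functions $\cos\xi+\cos\zeta$ and $\sin\xi-\sin\zeta$ are in $\cH$, and
\[
|\nabla(\cos\xi+\cos\zeta)|^2+|\nabla(\sin\xi-\sin\zeta)|^2=|k|^2+|l|^2-2(k\cdot l)\cos(\xi+\zeta).
\]
Using \eqref{eq:rules} and adding a constant, we get $c\,(k\cdot l)\cos((k+l)\cdot x+\theta)\in\cP$ for all $c\ge0$ and $\theta\in\R$. Changing $\theta$ into $\theta+\pi$ gives the case $c<0$.

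\medskip
\noindent\emph{Step 2: $\Lambda=\Z^d$.} By Step 1, $nb_d\in\Lambda$ for all $n\in\N^*$. A vector $k\in\Z^d$ with positive coordinates is reached from $k_db_d$ by successive steps $\pm b_j$, $j<d$, through vectors with positive coordinates. None of these vectors is orthogonal to any $b_j$, so $k\in\Lambda$. For an arbitrary $k\in\Z^d$, choose $n\in\N^*$ such that $k+nb_d$ has positive coordinates, and apply Step~1 to $k+nb_d$ and $-nb_d$.
\end{proof}

\subsection{On $\R^d$}

\begin{proposition}\label{prop:Rd}
In the setting \eqref{sys:Rd}, $\cH$ contains $P(x)e^{-|x|^2/2}$ for every real polynomial $P$.
\end{proposition}

\begin{proof}
Let $\varphi\in\cH$ and $1\le j\le d$. By \eqref{eq:rules}, for every $n\in\N^*$ the set $\cP$ contains
\[
\frac{n^2}2-\frac12\Big|\nabla\Big(nx_j-\frac\varphi n\Big)\Big|^2=\partial_{x_j}\varphi-\frac{|\nabla\varphi|^2}{2n^2}.
\]
Letting $n\to\infty$ gives $\partial_{x_j}\varphi\in\cP$. The same holds for the multiples of $\varphi$, so $\partial_{x_j}\varphi\in\cH$. Therefore $\cH$ contains all the derivatives of $W_{d+1}=e^{-|x|^2/2}$, and these span the required space.
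\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Trigonometric polynomials are dense in $L^2(\T^d,\R)$, and Hermite functions span a dense subspace of $L^2(\R^d,\R)$. Since $\cP$ is stable under almost everywhere limits, it contains $L^2(M,\R)$, and then, by truncation, every measurable real function. Finally, $|f|=|g|$ means that $g=e^{i\varphi}f$ for such a function $\varphi$.
\end{proof}

\section{STC of the modulus}\label{sec:modulus}

\subsection{A key ingredient}

Let $\Omega:=\R^d$ if $M=\R^d$, and $\Omega:=(0,2\pi)^d$ if $M=\T^d$. We identify $L^2(\Omega)$ with $L^2(M)$, and $C_c^\infty(\Omega)$ with a subspace of $C_c^\infty(M)$. A \textbf{box} is a subset of $\Omega$ of the form $B=p+LQ$, where $p\in\R^d$ and $L$ is a diagonal matrix with positive diagonal entries. For $\chi\in L^2(Q)$, extended by zero, set
\[
\chi_B(x):=(\det L)^{-1/2}\chi\big(L^{-1}(x-p)\big).
\]
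This function vanishes outside $B$, and $\|\chi_B\|=\|\chi\|$.

\begin{proposition}\label{prop:boxes}
Let $(B_k)_{1\le k\le N}$ and $(B_k')_{1\le k\le N}$ be two families, each made of pairwise disjoint boxes. Let $c_1,\dots,c_N>0$ with $\sum_kc_k^2=1$, and let $\chi\in L^2(Q)$ with $\|\chi\|=1$. Then
\[
f:=\sum_{k=1}^Nc_k\chi_{B_k}\ \reach\ g:=\sum_{k=1}^Nc_k\chi_{B'_k}.
\]
\end{proposition}

\begin{proof}
Since $\reach$ is closed, we may assume that $\chi\in C_c^\infty(Q)$.

\medskip
\noindent\emph{Step 1: One box.} Let $B=p+LQ$ and $B'=p'+L'Q$ be boxes. For $s\in[0,1]$, set
\[
v:=p'-p,\qquad L_s:=(1-s)L+sL',\qquad A_s:=(L'-L)L_s^{-1},\qquad z:=x-p-sv .
\]
The set $B(s):=p+sv+L_sQ$ is a box because $\Omega$ is convex, and it joins $B(0)=B$ to $B(1)=B'$. Define
\[
a(s,x):=\chi_{B(s)}(x)=(\det L_s)^{-1/2}\chi(L_s^{-1}z),\qquad
\phi(s,x):=\frac s2|v|^2+v\cdot z+\frac12\,z\cdot A_sz .
\]
Then $a\in C_c^\infty([0,1]\times\Omega)$, $\nabla\phi=v+A_sz$ and $\Delta\phi=\tr A_s$. All the matrices are diagonal, and
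\[
\partial_sA_s=-A_s^2,\qquad \partial_s\det L_s=(\tr A_s)\det L_s,\qquad \partial_s(L_s^{-1}z)=-L_s^{-1}(v+A_sz).
\]
It follows that
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_s\phi&=-\frac12|v|^2-v\cdot A_sz-\frac12|A_sz|^2=-\frac12|\nabla\phi|^2,\\
\partial_sa&=-(v+A_sz)\cdot\nabla a-\frac a2\tr A_s=-\nabla\phi\cdot\nabla a-\frac a2\Delta\phi .
\end{aligned}
\end{equation}

\noindent\emph{Step 2: Superposition.} Let $a_k,\phi_k$ be the functions of Step~1 for the pair $(B_k,B_k')$. We use Proposition~\ref{prop:criterion} with $u_\tau:=0$ and
\[
w_\tau(t,x):=\sum_{k=1}^Nc_k\,a_k(t/\tau,x)\,e^{i\phi_k(t/\tau,x)/\tau},\qquad 0\le t\le\tau .
\]
The boxes are disjoint at $t=0$ and at $t=\tau$, so $|w_\tau(0)|=|f|$ and $|w_\tau(\tau)|=|g|$. Theorem~\ref{thm:phase} thus gives (i). Condition (ii) holds because the $a_k$ are bounded, compactly supported and independent of $\tau$. Finally, \eqref{eq:WKB} and \eqref{eq:system} yield
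\[
\Big(i\partial_t+\frac12\Delta\Big)w_\tau=\frac12\sum_{k=1}^Nc_k\,(\Delta a_k)(t/\tau,x)\,e^{i\phi_k(t/\tau,x)/\tau}.
\]
The right-hand side is bounded in $L^2(M)$ uniformly in $t$ and $\tau$, so the integral in (iii) is $O(\tau)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:torus} and~\ref{thm:Rd}}

Let $\rho\in\Sph$ be a nonnegative step function on finitely many disjoint boxes. We write it as
\[
\rho=\sum_{k=1}^Nc_k|B_k|^{-1/2}\one_{B_k},\qquad c_k>0,\qquad \sum_{k=1}^Nc_k^2=1 .
\]
Slice $Q$ along its first coordinate into disjoint boxes $B'_1,\dots,B'_N$ of volumes $c_1^2,\dots,c_N^2$. Then $\sum_kc_k|B'_k|^{-1/2}\one_{B'_k}=\one_Q$ almost everywhere. Apply Proposition~\ref{prop:boxes} with $\chi=\one_Q$, and apply it again with the two families exchanged. We obtain
\[
\rho\reach\one_Q\qquad\text{and}\qquad\one_Q\reach\rho .
\]
Such step functions are dense among the nonnegative elements of $\Sph$, and $\reach$ is closed, so both relations hold for every nonnegative $\rho\in\Sph$. With Theorem~\ref{thm:phase}, this proves \eqref{eq:chain}. By transitivity, $\psi_0\reach\psi_1$ for all $\psi_0,\psi_1\in\Sph$. Taking $\psi(0)=\psi_0$ in Definition~\ref{def:reach} gives both theorems, with $\theta=0$. \qed

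\appendix

\section{Appendix: existence of solutions}\label{app}

The arguments below are standard (see \cite{CH,CF,CHO}) and are not used in the previous sections. We include them because the Cauchy theory in \cite{BCP} is written for smooth $V$, whereas \eqref{sys:torus} allows any bounded $V$.

\begin{proposition}
In both settings, for all $T>0$, $u\in PWC([0,T],\R^m)$ and $\psi_0\in\Sph$, equation \eqref{eq:schro} has a solution with $\psi(0)=\psi_0$.
\end{proposition}

\begin{proof}
By concatenation, we may take $u$ constant. Set $U:=V+u\cdot W$ and $H:=-\frac12\Delta+U$. Let $\Sigma:=H^1(\T^d)$ on the torus, and $\Sigma:=\{f\in H^1(\R^d)\,;\,|x|f\in L^2\}$ on $\R^d$. The bound $|F(z)|\le C(1+|z|^2)$ makes $F$ continuous from $L^2$ to $L^1_{\rm loc}$. For small $\delta>0$, the bound $|F(z)|\le C_\delta(|z|^{1-\delta}+|z|^{1+\delta})$ and the embeddings $\Sigma\subset L^{2\pm2\delta}$ show that $F$ maps bounded subsets of $\Sigma$ to bounded subsets of $L^2$.

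\medskip
\noindent\emph{Step 1: If $\psi_0\in\Sigma\cap\Sph$, there is a solution in $L^\infty((0,T),\Sigma)$.} On $\R^d$, this is \cite[Proposition~1.3]{CF}, which reads as follows. Let $\lambda\in\R$, and let $U$ be real and smooth, with bounded derivatives of all orders $\ge2$. Then, for each initial state in $\Sigma$, the equation $i\partial_t\psi=H\psi+\lambda F(\psi)$ has a unique solution in $L^\infty_{\rm loc}(\R,\Sigma)\cap C^0(\R,L^2)$, and its $L^2$ norm is constant.

On $\T^d$, let $\Pi_n$ be the orthogonal projection onto the trigonometric polynomials of degree at most $n$. By Peano's theorem, the ordinary differential equation
\[
i\partial_t\psi_n=\Pi_n\big(H\psi_n+\lambda F(\psi_n)\big),\qquad\psi_n(0)=\Pi_n\psi_0,
\]
has a solution. This solution is global because it conserves the $L^2$ norm. It also conserves
\[
E(f):=\int_{\T^d}\Big(\frac12|\nabla f|^2+U|f|^2+\lambda|f|^2(\log|f|^2-1)\Big).
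\]
For $\|f\|\le1$, the Gagliardo--Nirenberg inequality gives $\int|f|^{2+2/d}\le C\|f\|_{H^1}$, hence $|E(f)-\frac12\|\nabla f\|^2|\le C(1+\|f\|_{H^1})$. So $\psi_n$ is bounded in $L^\infty((0,T),H^1)$, and $\partial_t\psi_n$ is bounded in $L^\infty((0,T),H^{-1})$. By Ascoli's theorem, a subsequence converges in $C^0([0,T],L^2)$, and its limit is the required solution.

\medskip
\noindent\emph{Step 2: General initial states.} Two solutions $\psi,\widetilde\psi$ in $L^\infty((0,T),\Sigma)$ have time derivatives in $L^\infty((0,T),\Sigma^*)$. Since $F(z)\overline z$ is real, Lemma~\ref{lem:CH} gives
\[
\frac d{dt}\|\psi-\widetilde\psi\|^2=2\lambda\IM\int_M\big(F(\psi)-F(\widetilde\psi)\big)\overline{(\psi-\widetilde\psi)}\le4|\lambda|\,\|\psi-\widetilde\psi\|^2 .
\]
Approximate $\psi_0\in\Sph$ by elements of $\Sigma\cap\Sph$. The corresponding solutions form a Cauchy sequence in $C^0([0,T],\Sph)$, whose limit solves \eqref{eq:schro} in the sense of distributions.
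\end{proof}

\end{document}
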